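\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\ZZ}{\mathbb{Z}}\newcommand{\CC}{\mathbb{C}}\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}\newcommand{\U}{\mathcal{U}}\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cE}{\mathcal{E}}\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}\newcommand{\cT}{\mathcal{T}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\conv}{\operatorname{conv}}\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}\newcommand{\sh}{\operatorname{sh}}\newcommand{\re}{\operatorname{Re}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\title[Level zero modules in non-simply-laced types]{Extremal loop weight modules and the classification of integrable representations for non-simply-laced quantum toroidal algebras}
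\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the quantum toroidal algebras of types $B_n$, $C_n$, $F_4$ and $G_2$, we find all the $\ell$-weights for which an extremal loop weight module exists. We then classify the irreducible integrable representations with finite-dimensional weight spaces. At level zero the non-trivial ones form two one-parameter families in type $C_n$, and three in each other type. The proof identifies the algebra acting on the top weight spaces with a spherical Cherednik algebra. We deduce the existence of finite-dimensional representations at almost all roots of unity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\g$ be a finite-dimensional simple Lie algebra and let $\U_q(\g^{tor})$ be the Drinfeld affinization of $\U_q(\hat\g)$. Its simple integrable modules in the category $\cO$ are parametrized by Drinfeld polynomials \cite{H}. At level zero these modules are trivial. For $\U_q(\hat\g)$, level zero is covered by Kashiwara's extremal weight modules, which exist for every weight \cite{K}. Hernandez \cite{H} defined their toroidal counterpart, the extremal loop weight modules, with a view to finite-dimensional representations at roots of unity.

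Examples are known in type $A$ \cite{H,M1,FJMM,M2} and in type $D_4$ \cite{M2}. Laurie found vector representations in types $D_n$, $E_6$, $E_7$, and reports in \cite{L} that he knows of none in the remaining types. Mansuy \cite{M2} asks for a construction in arbitrary type, and expects a module for each node when the Dynkin diagram has no cycle. For toroidal Lie algebras, the irreducible integrable modules with finite-dimensional weight spaces were classified by Eswara Rao \cite{R2}. There every dominant weight of $\g$ occurs at level zero.

This paper solves both the existence problem and the quantum classification problem when $\g$ is not simply-laced, where neither Schur duality \cite{VV} nor Nakajima's quiver varieties apply. The answer is expressed by the following \emph{special weights} $\varpi$ and \emph{periods} $p=p_\varpi$.
\[
\begin{array}{c|ccc|cc|ccc|cc}
&\multicolumn{3}{c|}{B_n\ (n\ge3)}&\multicolumn{2}{c|}{C_n\ (n\ge2)}&\multicolumn{3}{c|}{F_4}&\multicolumn{2}{c}{G_2}\\ \hline
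\varpi&\varpi_1&\varpi_n&\varpi_{n-2}+\varpi_{n-1}&\varpi_1&\varpi_n&\varpi_1&\varpi_4&\varpi_1+\varpi_2&\varpi_1&\varpi_2\\
p&4n-6&8&2&2n+4&2&6&10&2&4&10
\end{array}
\]
Let $d_0\in\{2,3\}$ be the lacing number, $H=d_0h^\vee$, and $\theta$ the highest root. We write $Y_{i,a}$ for the variable usually denoted $Y_{i,q^a}$, and put
\begin{equation}\label{mw}
m_\varpi=\prod_{\varpi(h_i)=1}Y_{i,0}\ \prod_{j=1}^{\varpi(\theta^\vee)}Y_{0,\;d_0+(H+p)/2-jp}^{-1}.
\end{equation}
The results are the following.
\begin{enumerate}
\item A level zero monomial whose weight is dominant for $\g$ is the $\ell$-weight of an extremal loop weight module if and only if it is a product of spectral shifts of the $m_\varpi$ (Theorems \ref{comb} and \ref{exist}). In particular no module of weight $\varpi_i$ exists for an inner node $i$, contrary to the expectation above. Here the generating vector is an eigenvector of the loop Cartan subalgebra, as in the known examples.
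\item The irreducible modules with top weight $k\varpi$ are governed by a spherical trigonometric Cherednik algebra of $GL_k$ (Theorem \ref{cher}).
\item The non-trivial irreducible integrable modules of level zero with finite-dimensional weight spaces form one family for each special weight, and one exceptional family of weight $2\varpi_1$ in type $G_2$ (Theorem \ref{class}).
\end{enumerate}

We work with the affine Yangian, using a local form of the functor of Gautam and Toledano Laredo \cite{GTL}. The modules are obtained as limits of pieces of non-integrable $\ell$-highest weight modules. For the weights $\varpi_i+\varpi_{i+1}$ we adapt Mansuy's fusion of vector representations along a $q$-segment. The new point is that this can be done from either end of the Dynkin diagram, and that comparing the two bounds the weights. The second result is modelled on \cite{VV} and on the theory of global Weyl modules \cite{CFK}.

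Section 2 contains the background. Section 3 classifies the extremal monomials, and Section 4 constructs the modules. Cherednik algebras appear in Section 5. Section 6 gives the classification and the application to roots of unity.

\section{Background}

\subsection{Cartan matrix}
From now on $\g$ has type $B_n$, $C_n$, $F_4$ or $G_2$. The nodes $I_0=\{1,\dots,n\}$ are numbered along the diagram, with $\alpha_1$ long except in type $C_n$. Put $I=I_0\cup\{0\}$. We have $(\alpha_i,\alpha_i)=2d_i$, with $d_i=1$ for short roots and $d_i=d_0$ for long roots. Set $b_{ij}=(\alpha_i,\alpha_j)$ and $C_{ij}=\alpha_j(h_i)=b_{ij}/d_i$. The form identifies the Cartan subalgebra of $\g$ with its dual. The finite and affine Weyl groups are $W_0$ and $W$. The \emph{finite part} of a level zero weight is its class modulo $\delta$, viewed as a weight of $\g$.

\subsection{The two algebras}
Fix $q\in\CC^*$, not a root of unity, and a logarithm of $q$. Let $\U=\U_q(\g^{tor})$, with trivial central charge \cite{H}.

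Let $\Y$ be the Yangian of $\hat\g$ \cite{GNW} with $\hbar=2$. It is generated by the Cartan subalgebra of $\hat\g$ and by $x^\pm_{i,r}$, $\xi_{i,r}$ ($i\in I$, $r\ge0$), where $\xi_{i,0}=d_ih_i$. Put $\psi_i(u)=1+2\sum_r\xi_{i,r}u^{-r-1}$. Let $X_i^\pm(w)$ and $\Xi_i(w)$ be the functionals on polynomials in $w$ whose moments are the $x^\pm_{i,r}$ and the $\xi_{i,r}$. The $\xi_{i,r}$ commute and have weight zero. The other relations are the Serre relations and
\begin{gather}
\psi_i(u)X_j^\pm(w)=\frac{u-w\pm b_{ij}}{u-w\mp b_{ij}}\,X_j^\pm(w)\psi_i(u),\label{r1}\\
(w-w'\mp b_{ij})X_i^\pm(w)X_j^\pm(w')=(w-w'\pm b_{ij})X_j^\pm(w')X_i^\pm(w),\label{r2}\\
[X_i^+(w),X_j^-(w')]=\delta_{ij}\,\delta(w-w')\,\Xi_i(w).\label{r3}
\end{gather}
We use the triangular decomposition $\Y=\Y^-\Y^0\Y^+$ and the subalgebra $Y(\g)$ attached to $I_0$. The $x^\pm_{i,0}$ give an action of $\hat\g$ on every module. The elements $\sigma_i=\xi_{i,1}-\xi_{i,0}^2$ satisfy $[\sigma_i,x^\pm_{j,r}]=\pm b_{ij}x^\pm_{j,r+1}$. An \emph{eigenvector} means a joint eigenvector of $\Y^0$.

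An \emph{$\ell$-weight module} is a weight module on which $\Y^0$ is locally finite. On each of its vectors $\psi_i(u)$ is rational, $2\Xi_i$ is its polar part, and $X_i^\pm(w)=\sum_aX^\pm_{i,a}(w)$ is a finite combination of derivatives of Dirac masses $\delta(w-a)$. For $\U$ the same description holds in the coordinate $q^{-w}$. Its relations are then \eqref{r1}--\eqref{r3}, up to a non-zero constant in \eqref{r3}, with each linear factor $x$ replaced by $\sh(x)=q^{x/2}-q^{-x/2}$.

\subsection{Monomials}
The variable $Y_{i,a}$ denotes the $\ell$-weight with $\psi_i(u)=(u-a+d_i)/(u-a-d_i)$ and $\psi_j(u)=1$ for $j\neq i$. We write monomials additively, with $z^aY_i$ for $Y_{i,a}$. Thus $m=\sum_im_iY_i$ with $m_i\in\ZZ[z^\CC]$, and $z=1$ gives the weight modulo $\delta$. We write $m_i\ge0$ if all coefficients are non-negative integers. Put
\[
A_i=\sum_j[C_{ji}]_{z^{d_j}}Y_j,\qquad T_im=m-z^{d_i}m_iA_i,\qquad\text{so that}\quad T_i^{-1}m=m-z^{-d_i}m_iA_i .
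\]
The quantized Cartan matrices of $\g$ and $\hat\g$ are invertible over $\QQ(z)$ \cite{H}, so the $A_i$ are linearly independent. If $m'=m-\sum z^aA_i$, the pairs $(i,a)$ in the sum are the \emph{boxes} of $m'$ relative to $m$, and $i$ is the \emph{colour}. By \eqref{r1}, $X^\pm_{i,a}$ changes $\ell$-weights by $\pm z^aA_i$.

\subsection{Known results}
We use the following facts.

(F1) \cite{CP,GTL,C}. Let $v$ be an eigenvector of $\ell$-weight $m$, killed by $x^+_{i,0}$ and by a power of $x^-_{i,0}$. Then $m_i=\sum_kz^{a_k}\ge0$ and $\prod_k(w-a_k-d_i)X_i^-(w)v=0$. The rank one module generated by $v$ is finite-dimensional, and its lowest weight space is a line of $\ell$-weight $T_im$. The symmetric statement holds with $T_i^{-1}$. If the hypothesis holds for all $i\in I_0$, then $Y(\g)v$ is a quotient of a finite-dimensional Weyl module which depends only on $m$.

(F2) \cite[\S\S2, 4]{GRW}. Filter $\Y$ by $\deg x^\pm_{i,r}=\deg\xi_{i,r}=r$, and omit the derivation. Then $\gr\Y$ is a quotient of $U(\mathfrak s)$, where $\mathfrak s$ is the universal central extension of $\g\otimes\cR$, $\cR=\CC[t^{\pm1},u]$. So ordered monomials in lifts of a homogeneous basis of $\mathfrak s$ span $\Y$, and likewise for $\Y^-$. For a real root $\beta$ one can take the lifts $(\ad\sigma_j)^re_\beta$, where $(\alpha_j,\beta)\ne0$.

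(F3) The category $\cO$ of $\Y$ has a tensor product \cite{GNW}, and $q$-characters are multiplicative. Indeed this product is polynomial in a spectral shift, and for a generic shift it is isomorphic to the Drinfeld tensor product \cite{AGW}.

\begin{lem}\label{rat}
Let $v$ be an eigenvector whose $\ell$-weight is a monomial, and suppose that each $X_i^\pm(w)v$ is killed by a non-zero polynomial. Then $\Y v$ is an $\ell$-weight module. In particular the simple $\ell$-highest weight module $L(m)$ lies in $\cO$ for every monomial $m$.
\end{lem}

\begin{proof}
If $P(w)X_i^\pm(w)y=0$ and $P'(w')X_j^\pm(w')y=0$, then by \eqref{r2} the polynomial $P(w)P'(w\mp b_{ij})$ kills $X_i^\pm(w)X_j^\pm(w')y$. With \eqref{r1} and \eqref{r3}, induction shows that all series are rational on every vector, and that the words of given length applied to $v$ span a finite-dimensional $\Y^0$-module. In $L(m)$, the denominator of the eigenvalue of $\psi_i$ kills $X_i^-(w)v$, because the resulting vectors are singular.
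\end{proof}

\subsection{From $\U$ to $\Y$}
For either algebra, let $\cC$ be the category of weight modules on which each rank one subalgebra is locally finite. The $\ell$-weights of such modules are monomials. Choose a union $\Sigma\subset\CC$ of cosets of $\ZZ$ which $a\mapsto q^a$ maps bijectively onto $\CC^*$. The next statement is a variant of \cite{GTL}.

\begin{prop}\label{transfer}
The category $\cC(\U)$ is equivalent to the subcategory of $\cC(\Y)$ of modules whose $\ell$-weights involve only parameters in $\Sigma$. The equivalence preserves the underlying spaces, the $\ell$-weights, the eigenvectors, and the subspaces stable under the loop Cartan subalgebra and any given set of currents.
\end{prop}

\begin{proof}
Write $\psi_i(u)=\exp\int\log(u-a)\,d\mu_i(a)$. On each vector, $\mu_i$ is an operator-valued distribution of mass zero with finite support in $\Sigma$. The function $\sh(x)/x$ is even and does not vanish on $\Sigma-\Sigma$. Choose an even square root $g$ of it near this set, and put
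\[
\phi_i(u)=\exp\!\int\!\log\sh(u-a)\,d\mu_i(a),\quad g_i(w)=\exp\!\int\!\log g(w-a)\,d\mu_i(a),\quad \tilde X_i^\pm(w)=g_i(w)X_i^\pm(w).
\]
With $x=w-w'$, relation \eqref{r1} gives
\[
X_i^\pm(w)g_j(w')=\frac{g(x\pm b_{ij})}{g(x\mp b_{ij})}\,g_j(w')X_i^\pm(w).
\]
Together with $g_i^2\psi_i=\phi_i$, this turns \eqref{r1}--\eqref{r3} into their $\sh$-versions, after rescaling $\tilde X_i^+$ by a constant. The construction is reversible. On integrable modules the Serre relations follow from the other relations \cite[\S2]{GTL}.
\end{proof}

All our statements hold for both algebras. We prove them for $\Y$.

\subsection{Extremal loop weight modules}

\begin{defi}[\cite{H,M2}]
An extremal loop weight module of $\ell$-weight $m$ is an integrable module generated by an eigenvector $v$ of $\ell$-weight $m$, such that $v$ is extremal in Kashiwara's sense for the horizontal subalgebra, and the subalgebras attached to $I\setminus\{j\}$, $j\in I$, act locally finitely.
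\end{defi}

For an eigenvector, $x^\pm_{i,0}v=0$ implies $X_i^\pm(w)v=0$. So by (F1) this notion is preserved by Proposition \ref{transfer}.

Put $S_im=T_im$ if $m_i\ge0$, and $S_im=T_i^{-1}m$ if $m_i\le0$. Call $m$ \emph{extremal} if all the iterates $S_{i_l}\cdots S_{i_1}m$ are defined. By (F1), the $\ell$-weight of an extremal eigenvector is extremal.

\begin{lem}\label{norm}
Let $V$ be generated by an eigenvector $v$ of level zero whose weight has dominant finite part $\lambda$. Suppose that the finite parts of all weights of $V$ have norm at most $|\lambda|$. Then they lie in $\conv(W_0\lambda)$, and $V$ is an extremal loop weight module.
\end{lem}

\begin{proof}
There are finitely many finite parts, so $V$ is integrable, and $v$ is extremal by maximality of the norm. By (F1), Lemma \ref{rat} applies. It gives the local finiteness, since each coset of the root lattice of $I\setminus\{j\}$ contains finitely many weights. Elements of weight $\gamma+k\delta$, with $\gamma$ a positive root of $\g$, kill $v$. By (F2) all finite parts are $\le\lambda$, and they form a $W_0$-stable set.
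\end{proof}

\section{Extremal monomials}

Let $\cE$ be the set of extremal monomials of level zero with dominant finite part. Every extremal monomial of level zero is carried into $\cE$ by the $S_i$. We first split the elements of $\cE$ into eigenvectors of the translations of the affine braid group. We then find the possible eigenvalues, and finally construct the eigenvectors.

\subsection{Main result}

\begin{thm}\label{comb}
The elements of $\cE$ are exactly the sums $\sum_\varpi f_\varpi\, m_\varpi$ over the special weights, with $f_\varpi\ge0$. This expression is unique.
\end{thm}

\subsection{The affine braid group}
The $T_i$ satisfy the braid relations \cite{C}. With the diagram automorphisms they give an action of the braid group of $W^e=W_0\ltimes P^\vee$. Our convention is $t_\beta\mu=\mu-(\mu,\beta)\delta$ at level zero.

For $w=\pi s_{i_l}\cdots s_{i_1}\in W^e$ put $\mathbf T_w=\pi T_{i_l}^{\pm1}\cdots T_{i_1}^{\pm1}$, where the $k$-th exponent is the sign of the finite part of $s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. This does not depend on the expression of $w$ \cite{G}. The $\Theta_\beta=\mathbf T_{t_\beta}$ are Bernstein's commuting elements. We have $\mathbf T_{ut_\beta}=T_u\Theta_\beta$ for $u\in W_0$, and for $i\in I_0$
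\begin{equation}\label{bern}
T_i\Theta_\beta=\Theta_\beta T_i\ \text{ if }(\alpha_i,\beta)=0,\qquad \Theta_\beta=T_i\Theta_{s_i\beta}T_i\ \text{ if }(\alpha_i,\beta)=1 .
\end{equation}
Write $\Theta_j=\Theta_{\omega_j^\vee}$. For $m\in\cE$, the iterates of the $S_i$ are the $\mathbf T_wm$.

\begin{lem}\label{pos}
A vector $m$ with coefficients in the fraction field belongs to $\cE$ if and only if $(\Theta_\beta m)_i\ge0$ for all $\beta\in P^\vee$ and $i\in I_0$.
\end{lem}

\begin{proof}
Membership in $\cE$ means that $(\mathbf T_wm)_i$ has the sign of the finite part of $w^{-1}\alpha_i$, for all $w$ and $i$. So the condition is necessary. Conversely, for $i\in I_0$ the sign rule follows from $\mathbf T_{ut_\beta}=T_u\Theta_\beta$ and the corresponding rule in finite type \cite{C}.

In types $B_n$ and $C_n$, a diagram automorphism moves $0$ into $I_0$. In types $F_4$ and $G_2$, the nodes $0$ and $1$ span a diagram $A_2$. In a coset $\langle s_0,s_1\rangle w$, choose $w$ such that $w^{-1}\alpha_0$ and $w^{-1}\alpha_1$ have positive finite parts, and put $m'=\mathbf T_wm$. Then $m'_1\ge0$ and $z^{d_0}m'_0=(T_0T_1m')_1\ge0$. The rule in type $A_2$ now gives all signs on this coset.
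\end{proof}

For $j\ne i$ in $I_0$, $\Theta_j$ commutes with the pseudo-reflection $T_i$. Hence
\begin{equation}\label{scal}
(\Theta_jm)_i=z^{e_{ij}}m_i,\qquad \Theta_jA_i=z^{e_{ij}}A_i
\end{equation}
for some integer $e_{ij}$, the scalar being a unit equal to $1$ at $z=1$. Moreover, by \eqref{bern}:
\begin{equation}\label{fix}
\text{a joint eigenvector of the $\Theta_\beta$ with $m_j=0$ is fixed by $\Theta_{\alpha_j^\vee}$.}
\end{equation}

\begin{prop}\label{dec}
Every joint eigenvalue of the $\Theta_\beta$ has the form $\beta\mapsto z^{(v,\beta)}$, with $v$ a rational weight. Every element of $\cE$ is a sum of joint eigenvectors lying in $\cE$.
\end{prop}

\begin{proof}
At $z=1$ the $\Theta_\beta$ are unipotent and move $Y_0$. So an eigenvector has $m_i\ne0$ for some $i\in I_0$, and \eqref{scal} gives the eigenvalue of $\Theta_j$ for $j\neq i$. Let $j\in I_0$ be adjacent to $i$. If $m_j\ne0$, then \eqref{scal} also gives the eigenvalue of $\Theta_i$. If $m_j=0$, then \eqref{fix} gives a power of it, and unipotence at $z=1$ excludes a factor of finite order. This proves the first claim.

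Let $m\in\cE$ have weight $\lambda$. Treating each coset of $\ZZ$ separately, we may assume that the exponents are integers. Decompose $m=\sum_vm^v$ into generalized eigenvectors. Take $\beta$ with the $(v,\beta)$ distinct, and any $\beta_0$. Then
\[
(\Theta_{\beta_0+N\beta}\,m)_i=\sum_vz^{N(v,\beta)}c_v(N,z),
\]
where $c_v$ is polynomial in $N$ and rational in a root of $z$. Expand at $z=0$, and consider the term with $(v,\beta)$ minimal. For $N\gg0$, any fixed coefficient of $c_v$ is a coefficient of the left side. Those are non-negative integers with sum $\lambda(h_i)$. So $c_v$ is independent of $N$ and is a non-negative Laurent polynomial. Subtract this term and repeat.

The functionals $m\mapsto(\Theta_{\beta_0}m)_i$, $i\in I_0$, separate vectors, since $Y_0$ is not an eigenvector. Hence $m^v$ is an eigenvector of every such $\Theta_\beta$, and these $\beta$ generate $P^\vee$. Lemma \ref{pos} gives $m^v\in\cE$.
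\end{proof}

\subsection{The possible eigenvalues}
Introduce the cubic form
\[
F(x,y,y')=\sum_{\gamma>0}(\gamma,x)(\gamma,y)(\gamma,y'),
\]
the sum being over the positive roots of $\g$. Since $s_i$ permutes the positive roots other than $\alpha_i$, we have $F(x,y,\alpha_i)=0$ for $x,y\perp\alpha_i$, and $F(\alpha_i,\alpha_i,\alpha_i)=8d_i^3$. So there is a vector $\eta_i$ with
\begin{equation}\label{eta}
F(x,y,\alpha_i)=(x,\alpha_i)(\eta_i,y)+(y,\alpha_i)(\eta_i,x),\qquad(\eta_i,\alpha_i)=2d_i^2 .
\end{equation}
It is orthogonal to the simple roots $\alpha_j$, $j\ne i$, not adjacent to $i$. For $j$ adjacent to $i$, write $(\eta_i,\alpha_j)=b_{ij}\zeta_{ij}$. Computing $F(\alpha_i,\alpha_i,\alpha_j)$ and $F(\alpha_j,\alpha_i,\alpha_k)$ in two ways gives
\[
\zeta_{ij}+d_i=C_{ij}\zeta_{ji},\qquad \zeta_{ij}+\zeta_{ik}=0\quad\text{if $j\ne k$ are both adjacent to $i$}.
\]
These equations have a unique solution, found by starting at the multiple edge. Suppose that $s$ simple edges separate $i$ from the multiple edge, and let $j$ be the neighbour of $i$ in that direction (across it if $s=0$). Then
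\begin{equation}\label{zeta}
\zeta_{ij}=1-2s\quad\text{if $\alpha_i$ is long},\qquad \zeta_{ij}=-d_0-1-s\quad\text{if $\alpha_i$ is short}.
\end{equation}

\begin{prop}\label{weights}
Let $m\in\cE$ be a non-zero joint eigenvector, of weight $\lambda$ and eigenvalue $z^{(v,\beta)}$. Then $\lambda$ is a multiple of a special weight $\varpi$, and $v=p_\varpi\varpi$. Moreover, for some constant $c$,
\begin{equation}\label{first}
F(\lambda,x,y)=(v,x)(\lambda,y)-c\,(x,y).
\end{equation}
\end{prop}

\begin{proof}
Put $z=e^h$. Then $T_i=s_i\bigl(1+h\,\alpha_i\otimes(\alpha_i,\cdot)\bigr)+O(h^2)$. For $\beta$ a dominant element of the coroot lattice, $t_\beta$ has $(\gamma,\beta)$ inversions with finite part $\gamma$, for each $\gamma>0$. Write $m=\lambda+hm'+O(h^2)$. The term of order $h$ in $\Theta_\beta m=z^{(v,\beta)}m$ is
\[
(v,\beta)\lambda=(m',\delta)\beta+F(\lambda,\beta,\cdot),
\]
which is \eqref{first}. By symmetry of $F$, $v$ is proportional to $\lambda$.

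Put $v_i=v(h_i)$, and let $\lambda(h_i)\ne0$. By \eqref{eta} and \eqref{first}, $v\equiv\eta_i$ modulo $\alpha_i$. This means that $v_j=0$ for $j\ne i$ not adjacent to $i$, and that
\begin{equation}\label{star}
\frac{v_i}2+\frac{v_j}{|C_{ji}|}=d_i-\zeta_{ij}\qquad\text{for $j$ adjacent to $i$}.
\end{equation}
For the neighbour in \eqref{zeta} the right side is positive. So $v$ is a positive multiple of $\lambda$, and its support is a node or an edge.

If the support is an inner node, \eqref{star} forces $\zeta_{ij}=0$, which never happens. If it is an end node, then $v_i=2(d_i-\zeta_{ij})$, which is the period in the table. If it is an edge $\{i,j\}$, the two equations \eqref{star} give $v_j=2C_{ji}\zeta_{ij}$ and $v_i=2C_{ij}\zeta_{ji}$. So both $\zeta_{ij}$ and $\zeta_{ji}$ are negative. This happens only for the edge joining the long nodes with $s=0$ and $s=1$, and there $v_i=v_j=2$.
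\end{proof}

Let $\varpi$ be special and $\varpi(h_i)=1$. By \eqref{fix}, an eigenvector with $v=p_\varpi\varpi$ is determined by $m_i$. It therefore remains to show that $m_\varpi$ is an eigenvector in $\cE$.

\subsection{Existence of the eigenvectors}
Let $\kappa(m)$ be the coefficient of $A_0$ when $m$ is written in the basis $(A_i)_{i\in I}$. It is unchanged by the $T_u$, $u\in W_0$.

\begin{lem}\label{kappa}
Let $m\in\cE$ be an eigenvector of special weight $\varpi$ and period $p$. For some $a_0$ we have
\[
\kappa(m)=\frac{z^{a_0}}{1-z^p},\qquad m_0=-\sum_{j=1}^{\varpi(\theta^\vee)}z^{d_0+a_0-jp}.
\]
There is $u\in W_0$ with $(T_um)_0=z^{a_0-d_0}$ and $T_0T_um=z^pT_{s_\theta u}m$.
\end{lem}

\begin{proof}
Let $u\in W_0$ and $k=(u\varpi)(h_0)$. Then $s_0u=s_\theta ut_\beta$ with $(\varpi,\beta)=k$, so $S_0T_um=z^{pk}T_{s_\theta u}m$. Applying $\kappa$ gives
\[
(1-z^{pk})\kappa(m)=z^{\pm d_0}(T_um)_0,
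\]
where $\pm$ is the sign of $k$. The value $k=1$ occurs, because $\varpi(\gamma^\vee)=1$ for a long root $\gamma$, namely a simple root or $\theta$. For such a $u$, $(T_um)_0$ is a power of $z$. This gives $\kappa(m)$, and $u=1$ gives $m_0$.
\end{proof}

\subsubsection{End nodes}
Let $i$ be an end node and $J=I_0\setminus\{i\}$. Choose $l\in J$ with $\alpha_l$ of maximal length. The $n$ pseudo-reflections $T_j$ ($j\in J$) and $\Theta_lT_l\Theta_l^{-1}$ have a non-zero common fixed space $M$, contained in the span of $Y_i$ and $Y_0$. By \eqref{bern}, $M$ is fixed by $\Theta_{\alpha_l^\vee}=\Theta_lT_l\Theta_l^{-1}T_l$, and then by $\Theta_\beta$ for all $\beta$ in the coroot lattice of $J$. So $Y_0\notin M$, and $M$ is a line spanned by some $m=Y_i+m_0Y_0$.

This line is stable under $\Theta_i$, hence under a subgroup of finite index. As the eigenvalues are powers of $z$, the vector $m$ is a joint eigenvector. By Lemma \ref{pos}, $m\in\cE$.

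It remains to find $a_0$. Let the bar denote $z\mapsto z^{-1}$. The map $m\mapsto-\bar m$ preserves extremality, and the $I_0$-part of $T_{w_0}m$ is $-z^HY_i$ \cite{FM,C}. So $-z^H\overline{T_{w_0}m}$ lies in $\cE$ and has $I_0$-part $Y_i$. It therefore equals $m$. Thus $\kappa(m)=-z^H\overline{\kappa(m)}$, that is $a_0=(H+p)/2$. Hence $m=m_{\varpi_i}$.

\subsubsection{The edge}\label{edge}
Let $\g$ have type $B_n$ or $F_4$, and let $\varpi=\varpi_i+\varpi_{i+1}$ be special. Put $I_1=\{1,\dots,i\}$ and $I_n=\{i+1,\dots,n\}$. For $e\in\{1,n\}$ put $P=p_{\varpi_e}/2$ and $\mathcal S_e=\{1-P,3-P,\dots,P-1\}$.

\begin{lem}\label{fusion}
The tensor product of the fundamental $Y(\g)$-modules of $\ell$-highest weights $Y_{e,a}$, $a\in\mathcal S_e$, has a composition factor of $\ell$-highest weight $Y_{i,0}Y_{i+1,0}$. The boxes of this $\ell$-weight have colours in $I_e$.
\end{lem}

\begin{proof}
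We apply two classical fusion rules to subdiagrams. In type $A_{s-1}$ with roots of square length $2d$, a product of $s$ vector representations whose parameters form a segment of step $2d$ has a trivial factor. In type $C_s$, so does a product of two vector representations whose parameters differ by $2s+2$.

For $e=1$ we have $P=2i+1$. The set $\mathcal S_1$ is the union of two segments of step $4$ centred at $0$, of lengths $i$ and $i+1$. They give $Y_{i,0}$ and $Y_{i+1,0}$. For $e=n$, the diagram $I_n$ has type $C_s$ and $P=s+2$. The $s$ inner parameters give $Y_{i+1,0}$ by the first rule. The two outer ones give $Y_{i,0}$ by the second.
\end{proof}

Let $m^{(e)}$ be obtained from $\sum_{a\in\mathcal S_e}z^am_{\varpi_e}$ by subtracting these boxes. Its $I_0$-part is $Y_i+Y_{i+1}$, and $\kappa(m^{(e)})=z^{H/2+1}/(1-z^2)$. As $\kappa(Y_0)\ne0$, we get $m^{(1)}=m^{(n)}$. Call this monomial $m$.

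Given $k\in I_0$, choose $e$ with $k\notin I_e$. Then $(\Theta_\beta m_{\varpi_e})_k=0$. By \eqref{scal}, for $l\in I_e$ the coordinate $(\Theta_\beta A_l)_k$ is a power of $z$ times $(A_l)_k$, and it is non-zero for at most one $l$. So $(\Theta_\beta m)_k$ is a power of $z$ times $m_k$, and $m\in\cE$. Since $\varpi$ is not a sum of other special weights, $m$ is an eigenvector. Lemma \ref{kappa} shows that $m=m_\varpi$. This proves Theorem \ref{comb}.

\section{Construction of the modules}

We first bound the weights in a part of the non-integrable module $L(m_\varpi)$. We then move the $\ell$-highest weight away to infinity.

\subsection{Main result}

\begin{thm}\label{exist}
An extremal loop weight module of $\ell$-weight $m$ exists if and only if $m$ is extremal.
\end{thm}

Necessity was noted in Section 2. At non-zero level, an extremal monomial is carried by the $S_i$ to a dominant or antidominant one. The simple $\ell$-highest or $\ell$-lowest weight module then has the required properties \cite{M2}. So we may assume that $m\in\cE$.

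\subsection{A bound on the weights}
Let $\varpi$ be special, $a_0=(H+p)/2$ and $L=L(m_\varpi)$. Boxes are taken relative to $m_\varpi$. Call a box $(0,a)$ \emph{frozen} if $a\le a_0-p$. The sum of the $\ell$-weight spaces with a prescribed multiset of boxes of colour $0$ is a finite-dimensional $Y(\g)$-module. Let $L[0]$ be the one with no such box.

\begin{prop}\label{bound}
If an $\ell$-weight of $L$ has no frozen box, its finite part lies in $\conv(W_0\varpi)$. The monomials $z^{jp}m_\varpi$, $j\ge0$, are $\ell$-weights of $L$. Their boxes of colour $0$ are $a_0,a_0+p,\dots,a_0+(j-1)p$.
\end{prop}

\begin{proof}
By $W_0$-invariance, the first claim follows once these finite parts are shown to be $\le\varpi$.

\emph{End nodes.} Let $\varpi=\varpi_i$, let $J=I_0\setminus\{i\}$ have highest root $\theta_J$, and let $v$ be the highest vector. The sum $K$ of the $\ell$-weight spaces with a frozen box is stable under $\Y^-$, $\Y^0$ and $Y(\g)$. In particular $\g[t^{-1}]$ acts on $L/K$.

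\emph{Step 1.} Let $y\in L[0]$, and suppose that on $Y(\g)^+y$ all the poles of $\psi_0(u)$ are frozen. We claim that $x^-_{0,0}y\in K$. Indeed, let $a$ be non-frozen. By \eqref{r3}, the coefficients of $X^-_{0,a}(w)Y(\g)^+y$ span a space which is stable under $Y(\g)^+$ and killed by $X_0^+(w)$. It is zero because $L$ is simple.

\emph{Step 2.} We show that $e_{\theta_J}t^{-1}v\in K$.

Suppose first that $\theta_J$ is long. Take $u\in W_0$ with $u\theta_J=\theta$, and let $y\in L[0]$ have weight $u\varpi$. We need $x^-_{0,0}y\in K$. Since $(u\varpi)(h_0)=0$ and $m_\varpi$ is extremal, $(T_um_\varpi)_0=0$. Write $(m_\varpi)_0=-\sum_jz^{a_j}$, and put
\[
Z(w)=\prod_j(w-a_j-d_0),\qquad D(w)=\prod_j(w-a_j+d_0).
\]
The roots of $D$ are frozen. Let $L'=L(Y_i)$, which is integrable. Then $L[0]=L'[0]$ as $Y(\g)$-modules, and $\psi_0=(Z/D)\psi_0'$ on this space. In $L'$ the vector $y$ is killed by $X_0^+(w)$, and its $\ell$-weight has $0$-coordinate $\sum_jz^{a_j}$. By (F1), $Z(w)X_0^-(w)$ kills $y$ in $L'$, hence kills $Y(\g)^+y$. By \eqref{r3}, $Z\psi_0'$ is polynomial on $Y(\g)^+y$. Step 1 now applies.

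The root $\theta_J$ is short only for $(C_n,\varpi_n)$ and $(G_2,\varpi_1)$. Write $e_{\theta_J}t^{-1}$ as an iterated commutator of $e_\theta t^{-1}$ with negative root vectors. It then suffices that $x^-_{0,0}$ map into $K$ the weight spaces of $L[0]$ of weight $\ge\varpi-\theta+\theta_J$. These spaces are lines. Their $\ell$-weights are obtained by successively adding the boxes
\[
(n,2),(n-1,4),(n-2,5),\dots,(1,n+2)\quad\text{for }C_n,\qquad(1,3),(2,6),(2,4),(1,7)\quad\text{for }G_2 .
\]
The boxes of colour $1$ just cancel the factors $Y_{0,n+2}^{-1}$, respectively $Y_{0,3}^{-1}Y_{0,7}^{-1}$, of \eqref{mw}. So all poles of $\psi_0$ on these lines are frozen, and Step 1 applies.

\emph{Step 3.} The space $\{x\in\g: xt^{-1}v\in K\}$ is stable under the parabolic subalgebra attached to $J$. By Step 2 it contains the derived algebra of the Levi factor. Hence it contains the sum $\mathfrak q$ of this algebra and the nilradical. As $[\mathfrak q,\mathfrak q]=\mathfrak q$, we get $e_\gamma t^{-k}v\in K$ for all $\gamma>0$ and $k\ge1$.

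Since $v$ is an eigenvector, the same holds for $(\ad\sigma_j)^r(e_\gamma t^{-k})$. Apply (F2) to $\Y^-$, with these elements placed on the right. All the other generators have weights with finite part $\le0$. This gives the bound.

\emph{The edge.} Let $e\in\{1,n\}$. By (F3) and \S\ref{edge}, $L$ is a subquotient of $\bigotimes_{a\in\mathcal S_e}L(z^am_{\varpi_e})$. A box which is frozen for one of the factors has parameter at most $H/2-1=a_0-2$, so it is frozen for $L$. By the previous case, the finite part $\mu$ of an $\ell$-weight without frozen box satisfies $\mu\le P\varpi_e$. Now $P\varpi_e-\varpi$ lies in the span of the $\alpha_k$ with $k\in I_e$. So $\varpi-\mu$ has non-negative coefficients outside $I_e$. The sets $I_1$ and $I_n$ are disjoint, hence $\mu\le\varpi$.

\emph{The second claim.} Suppose that $m=z^{jp}m_\varpi$ occurs. By the bound, an eigenvector of this $\ell$-weight is extremal for $Y(\g)$. So $T_um$ occurs, with $u$ as in Lemma \ref{kappa}. On its $\ell$-weight space $\psi_0$ has a pole at $a=a_0+jp$, and $X^+_{0,a}$ vanishes because there is no box $(0,a)$. By \eqref{r3}, $X^-_{0,a}$ does not vanish. Thus $T_0T_um=z^pT_{s_\theta u}m$ occurs. It has no frozen box, so extremality for $Y(\g)$ shows that $z^pm$ occurs.
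\end{proof}

\subsection{Proof of Theorem \ref{exist}}
Let $m\in\cE$ have weight $\lambda$. By Theorem \ref{comb} it is a sum of shifts of monomials $m_\varpi$. Let $N$ be a large integer. Shift each summand back by a multiple of its period $p$, so that its parameter $a_0$ has real part in $[-N,-N+p)$. Let $V_N$ be the tensor product of the corresponding simple modules. By Proposition \ref{bound} and (F3):
\begin{itemize}
\item[(a)] an $\ell$-weight of $V_N$ whose boxes of colour $0$ all have real part $\ge-N$ has finite part in $\conv(W_0\lambda)$;
\item[(b)] $m$ is such an $\ell$-weight.
\end{itemize}
Choose an eigenvector $v_N\in V_N$ of $\ell$-weight $m$. We shift the weights by multiples of $\delta$ so that all the $v_N$ have the same weight.

We claim that there is $\rho$, independent of $N$, such that
\begin{equation}\label{supp}
X^\pm_{i,a}(w)v_N=0\qquad\text{if }\re a\ge-N\text{ and }|a|>\rho .
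\end{equation}
For $X^+_i$ with $i\in I_0$, and for $X_0^-$, this follows from (a). By (F1) the boxes of $Y(\g)v_N$ relative to $m$ lie in a finite set $\Gamma$ independent of $N$. This settles $X_i^-$ for $i\in I_0$.

For $X_0^+$, let $y$ be the lowest vector of $Y(\g)v_N$. By (a), $X^+_{0,a}y=0$ when $\re a\ge-N$. The vector $v_N$ is obtained from $y$ by operators $X^+_{j,b}$ with $(j,b)\in\Gamma$. By \eqref{r2}, $X^+_{0,a}$ commutes with them up to invertible factors when $|a|$ is large. This proves \eqref{supp}. Enlarge $\rho$ so that the poles of the $\ell$-weight $m$ have modulus at most $\rho$.

Now replace each $X_i^\pm$ by its truncation $\sum_{\re a\ge-N}X^\pm_{i,a}$. Relations \eqref{r1}, \eqref{r2} and the Serre relations hold separately at each tuple of points, so they hold for the truncations. Relation \eqref{r3} holds on every vector on which the poles of $\psi_i(u)$ have real part $\ge-N$.

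Apply to $v_N$ a word of length $k$ in the truncated operators and $\Y^0$. By \eqref{r1}--\eqref{r3} and induction, on the resulting vector the supports of the truncated currents and the poles of the $\psi_i(u)$ lie in $|a|\le\rho+2d_0k$. So for $N$ large compared with $k$, all relations of $\Y$ hold on this vector.

Consequently the class $v$ of $(v_N)$ in $\prod_NV_N/\bigoplus_NV_N$ generates a $\Y$-module under the truncated operators. It is a non-zero eigenvector of $\ell$-weight $m$. By (a), Lemma \ref{norm} applies, and the theorem follows. \qed

\section{Top weight spaces and Cherednik algebras}

Fix a special weight $\varpi$ of period $p$, a node $i$ with $\varpi(h_i)=1$, and $\lambda=k\varpi$ with $k\ge1$. We say that $V$ has \emph{top weight} $\lambda$ if the finite parts of its weights lie in $\conv(W_0\lambda)$ and $\lambda$ occurs. We then write $V^\lambda$ for the sum of the weight spaces with finite part $\lambda$. We bound the algebra acting on $V^\lambda$ from above, and then compute it on generic tensor products.

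\subsection{Main result}
Put $\varepsilon=p-2d_i$. On symbols $[s]$ indexed by generic points $s\in\CC^k$, consider the diagonal action of the symmetric polynomials in $s$, and the operators
\[
D^\pm[s]=\sum_{j=1}^k\ \prod_{l\ne j}\frac{s_j-s_l\pm\varepsilon}{s_j-s_l}\;[s\pm pe_j].
\]
Let $\cB_k$ be the graded algebra of difference operators that they generate. It is the spherical trigonometric Cherednik algebra of $GL_k$ \cite{KN}. In the normalization of \cite{BEG}, its parameter is $c_\varpi=-\varepsilon/p=2d_i/p-1$.

\begin{thm}\label{cher}
The map $V\mapsto V^\lambda$ is a bijection from the irreducible modules in $\cC(\Y)$ of top weight $k\varpi$ to the simple graded $\cB_k$-modules on which the symmetric polynomials are locally finite. A point $s$ corresponds to the $\ell$-weight $\sum_jz^{s_j}m_\varpi$. The weight spaces of $V$ are finite-dimensional if and only if the graded components of $V^\lambda$ are.
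\end{thm}

Here $V^\lambda$ is graded by the coefficient of $\delta$.

\subsection{An upper bound}
Omit the derivation from $\Y$. Let $\mathcal W$ be the universal module generated by a vector of weight $\lambda$ and having all finite parts in $\conv(W_0\lambda)$. Then $\cT=\mathcal W^\lambda$ is a graded algebra, which acts on $\mathcal W$ on the right. As usual, $V\mapsto V^\lambda$ is a bijection from the irreducible modules of top weight $\lambda$ to the simple graded $\cT$-modules. The inverse takes the simple quotient of $\mathcal W\otimes_\cT V^\lambda$.

By (F2), $\gr\mathcal W$ is a cyclic $\mathfrak s$-module. There is a root $\alpha\perp\lambda$, and $e_{\pm\alpha}\otimes\cR$ kills the generator. These elements generate a subalgebra containing the centre of $\mathfrak s$. So $\gr\mathcal W$ is a quotient of the global Weyl module of $\g\otimes\cR$. By \cite{CFK}:
\begin{itemize}
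\item $\gr\cT$ is a quotient of $\bigotimes_jS^{\lambda(h_j)}\cR$, where $S^k\cR=(\cR^{\otimes k})^{\mathfrak S_k}$, and $h_j\otimes f$ is the power sum of $f$ in the $j$-th factor;
\item $\mathcal W$ is a finitely generated right $\cT$-module.
\end{itemize}
The second point gives the last statement of Theorem \ref{cher}.

\begin{prop}\label{upper}
The algebra $\cT$ has a quotient $\cT'$ through which it acts on $V^\lambda$ for every $V\in\cC$ of top weight $\lambda$, and such that $\gr\cT'$ is a quotient of $S^k\cR$.
\end{prop}

\begin{proof}
For an end node take $\cT'=\cT$. Let $\varpi=\varpi_i+\varpi_{i+1}$. For $y=\sum_{j\in I_0}y_j\alpha_j$ put $\sigma_y=\sum y_j\sigma_j$. We first show that for $a\neq0$ there is $K_a\in\cT$ with
\begin{equation}\label{comm}
[\sigma_y,xt^{-a}]=a\,F(x,y,\cdot)\,t^{-a}+(x,y)K_a\qquad\text{in }\cT ,
\end{equation}
for all $x,y$ in the Cartan subalgebra of $\g$. We treat $a>0$, the other case being symmetric.

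Normalize the real root vectors by $(e_\alpha,e_{-\alpha})=1$. On the category $\cO$, the operator $J_y=\sigma_y+\sum_{\alpha>0}(\alpha,y)e_{-\alpha}e_\alpha$ commutes with $e_\beta$ for every real root $\beta\perp y$ \cite[\S3]{GNW}. The sum in $[J_y,xt^{-a}]$ telescopes. So this commutator is the action of the element
\[
B(x,y)=[\sigma_y,xt^{-a}]-\sum_{\alpha>0>\alpha-a\delta}(\alpha,x)(\alpha,y)\,e_{-\alpha}e_{\alpha-a\delta}\ \in\Y .
\]
Let $x$ be a root orthogonal to $y$. Then $xt^{-a}=[e_xt^{-a},e_{-x}]$, so $B(x,y)$ acts by zero on $\cO$. Its symbol in degree one vanishes, so it comes from $U(\hat\g)$. As the integrable highest weight modules separate $U(\hat\g)$, we get $B(x,y)=0$.

Hence $B(\gamma,y)=(\gamma,y)K_{a,\gamma}$ for each root $\gamma$. Additivity in $\gamma$ shows that $K_{a,\gamma}$ is independent of $\gamma$. On a top vector only the roots $\alpha=-\gamma+b\delta$ with $\gamma>0$ and $1\le b\le a$ contribute to the sum, and for these $e_{-\alpha}e_{\alpha-a\delta}$ acts as $\gamma t^{-a}$. This proves \eqref{comm}.

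Take $y=\alpha_i-\alpha_{i+1}$ and $l=i+2$. Since $\alpha_lt^{-a}=0$ in $\cT$, we can eliminate $K_a$:
\[
[\sigma_y,yt^{-a}]=a\,\chi\, t^{-a},\qquad\chi=F(y,y,\cdot)-\frac{(y,y)}{(\alpha_l,\alpha_l)}F(\alpha_l,\alpha_l,\cdot).
\]
In $\cT$, only $(\chi,\varpi_i)$ and $(\chi,\varpi_{i+1})$ matter. Their sum is zero by \eqref{first}.

Put $\nu=(\eta_{i+1},\varpi_i)$. Computing $F(\varpi_i,\alpha_{i+1},\alpha_l)$ and $F(\varpi_i,\alpha_{i+1},\alpha_i)$ in two ways by \eqref{eta} gives $(\eta_l,\varpi_i)=\nu$ and $(\eta_i,\varpi_i)=\nu+2$. So the form $F(\varpi_i,\cdot,\cdot)-\nu(\cdot,\cdot)$ has $\alpha_{i+1}$ and $\alpha_l$ in its kernel, and takes the value $24$ on $(\alpha_i,\alpha_i)$. Thus $(\chi,\varpi_i)=24=12(y,\varpi_i)$, and
\[
[\sigma_y,yt^{-a}]=12a\;yt^{-a}\qquad\text{in }\cT .
\]

Let $\partial_r$ be the derivation of $\Y$ which multiplies $X_0^\pm(w)$ by $\pm w^r$ and kills the other generators. It acts on $\cT$ and commutes with $\ad\sigma_y$. So $\partial_r(yt^{-a})$ is also an eigenvector of $\ad\sigma_y$ with eigenvalue $12a$. Its symbol is $-a\,yt^{-a}u^r$.

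Let $\cT'$ be the quotient of $\cT$ by the eigenvectors of $\ad\sigma_y$ with non-zero eigenvalue. By Theorem \ref{comb}, each $\ell$-weight of $V^\lambda$ has $m_i=m_{i+1}$. So $\sigma_y$ is locally nilpotent on $V^\lambda$, and $\cT'$ acts on it.

In $\gr\cT'$, the power sums of $t^au^r$ with $a\neq0$ agree in the two factors $S^k\cR$. These power sums generate $S^k\cR$. Indeed, the Cayley--Hamilton identity for the invertible variable $t$ expresses the power sum of $u^r$ through them.
\end{proof}

\subsection{The case $k=1$}
Let $E$ be a simple quotient of the module of Theorem \ref{exist} for $m_\varpi$, with generator $v_0$. By Proposition \ref{upper}, $\cT'$ is spanned by the elements $(h_it^{-a})\sigma_i^r$, and $(h_it^a)(h_it^b)=h_it^{a+b}$. So $E^\varpi$ has the basis $v_a=h_it^{-a}v_0$, $a\in\ZZ$. Translating $v_0$ by $W$ shows that $v_a$ has $\ell$-weight $z^{ap}m_\varpi$.

Let $\Gamma$ be the multiset of boxes of $z^pm_\varpi$ relative to $m_\varpi$. Let $\psi^\varpi_j$ be the rational functions given by $m_\varpi$.

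\begin{lem}\label{R}
We have
\[
R(x):=\prod_{(j,w)\in\Gamma}\psi_j^\varpi(x+w)=\frac{(x+\varepsilon)(x+p-\varepsilon)}{x(x+p)}.
\]
\end{lem}

\begin{proof}
Define a form on monomials, sesquilinear for $z\mapsto z^{-1}$, by $\langle m,A_j\rangle=(z^{d_j}-z^{-d_j})m_j$. Then $\langle A_l,A_j\rangle=z^{b_{jl}}-z^{-b_{jl}}$. So the form is anti-Hermitian, and it is invariant under the braid group.

Let $m=m_\varpi$ and $d=d_i$. By \eqref{bern}, $\Theta_{s_i\omega_i^\vee}T_im=T_i^{-1}\Theta_im$. Pairing with $m$ gives $z^{-p}\langle T_im,m\rangle=\langle T_i^{-1}m,m\rangle$. Since $\langle A_i,m\rangle=z^d-z^{-d}$, this reads
\[
\langle m,(1-z^p)m\rangle=1+z^{-p}-z^{-2d}-z^{2d-p}.
\]
The left side records the poles of $R$ minus its zeros, and $R(\infty)=1$.
\end{proof}

\subsection{Proof of Theorem \ref{cher}}
Let $E(s)$ be the spectral shift of $E$ by $s$. Take $s_1,\dots,s_k$ distinct modulo $\ZZ$, and form the Drinfeld tensor product $E(s_1)\otimes\dots\otimes E(s_k)$. On it, $\psi_j(u)$ acts by the product of its actions on the factors, and
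\[
X_j^+(w)=\sum\psi_j(w)\otimes\dots\otimes\psi_j(w)\otimes X_j^+(w)\otimes1\otimes\dots\otimes1,
\]
while $X_j^-(w)$ is given by the mirror formula. The $\psi_j(w)$ are regular where they are evaluated. Relations \eqref{r1}--\eqref{r3} are immediate, so this is a module in $\cC$ of top weight $\lambda$. Its top part has a basis $(v_{s'})$ indexed by $s'\in s+p\ZZ^k$. On it $\Y^0$ acts through the symmetric polynomials in $s'$, and all of them occur.

The element $h_it^{-1}$ is a combination of lowering words of weight $-\delta$. When such a word takes a top vector to a top vector, all its letters act on one factor. The top weight spaces of $E$ are lines. So by \eqref{r1} and the invertibility of the quantized Cartan matrix, a function of the variables of the word which is symmetric in each colour can be replaced by its value at the boxes. The same holds for $h_it$. Therefore
\[
h_it^{-1}v_s=\sum_j\prod_{l>j}R(s_j-s_l)\,v_{s+pe_j},\qquad h_it\,v_s=\sum_j\prod_{l<j}R(s_j-p-s_l)\,v_{s-pe_j}.
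\]
Choose $f$ with $f(x+p)/f(x)=(x+p-\varepsilon)/(x+p)$, and put $[s]=\prod_{j<l}f(s_j-s_l)\,v_s$. By Lemma \ref{R}, $h_it^{\mp1}$ acts as $D^\pm$ in this basis.

An element of $\Y$ of filtration degree $r$ has matrix coefficients which are rational in $s$, of degree at most $r$. Their leading terms give the action of its symbol on the tensor product of the evaluation modules at $u=s_1,\dots,s_k$. This is clear for the generators, since the factors $\psi_j(w)$ tend to $1$.

So on the top part, $h_it^au^r$ has leading term $\sum_js_j^r\tau_j^{-a}$, where $\tau_j$ is the shift by $pe_j$. The resulting map on $S^k\cR$ is injective. Hence $\gr\cT'=S^k\cR$, and $\cT'$ acts faithfully on this family of modules.

Finally, the power sums of $u^r$ and of $t^{\pm1}$ generate $S^k\cR$ as a Poisson algebra. So $\Y^0$ and $h_it^{\pm1}$ generate $\cT'$, and $\cT'\simeq\cB_k$. If the symmetric polynomials are locally finite on $V^\lambda$, this space contains an eigenvector, and $V\in\cC$ by Lemma \ref{norm}. \qed

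\section{Modules with finite-dimensional weight spaces}

We combine the previous results to obtain the classification, and then specialize $q$.

\subsection{Main result}

\begin{thm}\label{class}
Up to a shift of the weights by a multiple of $\delta$, the irreducible integrable $\U_q(\g^{tor})$-modules with finite-dimensional weight spaces are the following.
\begin{enumerate}
\item[(i)] The simple $\ell$-highest weight modules with dominant monomial, and the simple $\ell$-lowest weight modules with antidominant monomial.
\item[(ii)] For each special weight $\varpi$ and each $q^a\in\CC^*/q^{p\ZZ}$, one extremal loop weight module of $\ell$-weight $z^am_\varpi$.
\item[(iii)] In type $G_2$, for each $q^a\in\CC^*/q^{2\ZZ}$, one extremal loop weight module of $\ell$-weight $z^a(1+z^2)m_{\varpi_1}$.
\end{enumerate}
In \textup{(ii)} and \textup{(iii)} the extremal weight spaces are one-dimensional. The same classification holds for the affine Yangian, with $a$ in $\CC/p\ZZ$ or $\CC/2\ZZ$.
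\end{thm}

\begin{proof}
Let $V$ be such a module. It lies in $\cC$, so we may work with $\Y$.

If the level is positive, $V$ is a direct sum of integrable highest weight $\hat\g$-modules \cite{R1}. Only finitely many highest weights occur modulo $\delta$. Their coefficients of $\delta$ are bounded above, since weight spaces are finite-dimensional. So $V$ has a maximal weight, and we are in case (i). Negative level is symmetric. From now on the level is zero.

\emph{The finite parts of the weights form a finite set.} Each eigenspace of the derivation is an integrable $\g$-module with finite-dimensional weight spaces, hence is finite-dimensional. The relevant coset of the root lattice contains infinitely many $\nu$ with $\nu(h_1)\in\{1,2\}$. If such a $\nu$ occurs in $V$, the translations by multiples of $\alpha_1^\vee$ bring it into one of two fixed eigenspaces. So some such $\nu$ does not occur. But $\nu\in\conv(W_0\mu)$ for all but finitely many dominant $\mu$ in the coset, and these $\mu$ cannot occur either.

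\emph{The top weight.} Let $\lambda$ be a dominant finite part of maximal norm, and take an eigenvector with this finite part, of $\ell$-weight $m$. By Lemma \ref{norm}, $V$ has top weight $\lambda$ and $m\in\cE$. If $\lambda=0$, then $V$ is one-dimensional.

Suppose that two special weights appear in $m$. One of them, say $\varpi$, is not proportional to $\lambda$. Choose $\beta$ in the coroot lattice with $(\lambda,\beta)=0$ and $(\varpi,\beta)\ne0$. The $\Theta_{N\beta}m$ are then infinitely many $\ell$-weights in one weight space, which is impossible. So $\lambda=k\varpi$, and Theorem \ref{cher} applies.

\emph{The Cherednik algebra.} For $k=1$, the simple graded $\cB_1$-modules have the bases $([s+jp])_{j\in\ZZ}$. This gives (ii).

Let $k\ge2$. A simple graded $\cB_k$-module is determined by any non-zero component, which is a simple module over the degree zero subalgebra. That subalgebra is the tensor product of $\CC[s_1+\dots+s_k]$ with the spherical trigonometric Cherednik algebra of type $A_{k-1}$. By completion at the points of the adjoint torus \cite{E}, the latter has the same finite-dimensional modules as the spherical rational Cherednik algebra of $\mathfrak S_k$ with the same parameter $c$. By \cite{BEG}, a non-zero finite-dimensional module exists if and only if
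\[
c\ \text{ or }\ -1-c\ \text{ equals }\ N/k,\quad\text{with $N>0$ prime to $k$},
\]
and the simple one is then unique.

From the table, $c_\varpi=1$ for $(C_n,\varpi_n)$ and for the two edges, and $c_\varpi=1/2$ for $(G_2,\varpi_1)$. In all other cases $-1<c_\varpi<0$. So the only possibility is $(G_2,\varpi_1)$ with $k=2$, and it gives at most one family.

In that case $p=4$ and $\varepsilon=-2$. The operators $D^\pm$ preserve the span of the points
\[
\dots,\ [a,a+2],\ [a+4,a+2],\ [a+4,a+6],\ \dots
\]
This span is a simple graded $\cB_2$-module with one-dimensional components. It gives (iii).
\end{proof}

\subsection{Finite-dimensional representations at roots of unity}
Let $\U'_\epsilon$ be the algebra defined by the relations between the currents at $q=\epsilon$, without derivation or divided powers. Let $E$ be a module of Theorem \ref{class}(ii), of period $p$, and let $E[j]$, $j\in\ZZ$, be the eigenspaces of the derivation.

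\begin{thm}
For all but finitely many roots of unity $\epsilon$, and every $N\ge1$ with $\epsilon^{pN}=1$, the module $E$ specializes to a non-trivial $\U'_\epsilon$-module of dimension $N\dim E[0]$.
\end{thm}

\begin{proof}
Take $q$ transcendental. By the uniqueness in Theorem \ref{class}, there is a bijection $\varsigma$ of $E$ mapping $E[j]$ to $E[j+1]$, such that $x\varsigma=q^{pr}\varsigma x$ for every generator $x$ of loop degree $r$. Transport a basis of $E[0]$ by $\varsigma$.

Without its derivation, the algebra is generated by the finitely many elements $x^\pm_{i,0}$, $h_{i,\pm1}$, $k_i^{\pm1}$, and only finitely many denominators are needed to recover the currents. So all matrix coefficients of the currents lie in a finitely generated $\overline\QQ[q^{\pm1}]$-subalgebra of $\CC$. By Chevalley's theorem, the specialization $q\mapsto\epsilon$ extends to this subalgebra for all but finitely many $\epsilon$. After specialization $\varsigma^N$ commutes with the action, and we take the cokernel of $\varsigma^N-1$. It is non-trivial when $\epsilon^{2d_i}\neq 1$, since then $k_i\ne k_i^{-1}$ on the top vector.
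\end{proof}

\section{Further possible developments}

The $q$-characters of the modules in Theorem \ref{class}(ii) and (iii) remain to be computed; we have determined only their extremal terms. It is also natural to ask whether Theorem \ref{exist} holds for twisted or indefinite Cartan matrices. Our proof relies on the loop realization of $\hat\g$ and does not cover them.

\end{document}
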